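\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\ep}{\varepsilon}
\begin{document}
\title{Comment on the proposed novel many-body state of weakly bound fermion pairs: a lower bound on the energy for finite-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Wouters, Tempere and Devreese \cite{WTD} proposed that the small mean-field energy measured in a gas of $^6$Li$_2$ molecules \cite{Zwierlein} signals a many-body state below both the BCS state and the molecular condensate. The measurement corresponds to a molecular scattering length of 8 nm, against a predicted $0.6\,a=120$ nm \cite{Petrov}. Whether such a state can exist is a question about lower bounds on the many-body Schr\"odinger operator. Here we prove such a bound for any number of atoms, for local pair potentials of short range, and for equal or slightly unequal masses. It shows that the energy can fall below that of free molecules, or the mean-field energy below its natural order of magnitude, only if atoms of equal spin come together at distances of the order of the range of the potential. If a short-range repulsion prevents this, the ground state energy is exactly that of free molecules.

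\bigskip

Trial states give upper bounds only, and the rigorous results on the BCS functional \cite{HS} do not constrain the exact energy from below. For zero range, Moser and Seiringer proved the stability of the $N+1$ and $2+2$ systems \cite{MS}. The closest result to ours is that of Goto \cite{Goto}. For zero range and equal masses, Goto used spin-reflection positivity to prove $E\geq-2E_{\rm b}N_\up N_\dn/(N_\up+N_\dn)$, with $E_{\rm b}$ the binding energy of a molecule. For $N_\up=N_\dn$ this determines the energy in free space, but it gives no positive lower bound on the mean-field energy.

That method is restricted to equal masses, and for potentials of finite range its conclusion is false in general. Large numbers of attracting fermions collapse \cite{BW}, and clusters have been found numerically for a few atoms at large effective range \cite{Yin}. A bound for finite range therefore has to separate these states from the gas. Our main step is to show that the zero-range inequality has a remainder which controls the kinetic energy of the molecules, uniformly in the number of atoms. This remainder absorbs the effects of the range and of the mass difference.

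\bigskip

Let $m_{\rm r}$ be the reduced mass and put $\hbar^2/4m_{\rm r}=1$. Then $\alpha=\hbar^2/2m_\up$ and $\beta=\hbar^2/2m_\dn$ satisfy $\alpha+\beta=2$. In three dimensions, on functions antisymmetric in the $y_i$ and in the $z_j$, consider
\[
H=-\alpha\sum_i\Delta_{y_i}-\beta\sum_j\Delta_{z_j}+\sum_{i,j}V(y_i-z_j)+\sum_{i<i'}U_\up(y_i-y_{i'})+\sum_{j<j'}U_\dn(z_j-z_{j'}).
\]
The potential $V$ is radial, vanishes for $|r|>\ep$, and satisfies $|V|\leq\Lambda\ep^{-2}$. It may change sign. Of the equal-spin potentials we require only $U_\sigma\geq-\Lambda\ep^{-2}1_{|r|\leq\ep}$. The lowest eigenvalue of $-2\Delta+V$ is $-E_{\rm b}=-2/a^2$. This defines $a$, which is the atomic scattering length up to a correction of order $\ep$. Let $P_\rho$ be the number of equal-spin pairs at distance at most $\rho$.

{\em For every $\Lambda$ there is a constant $K$ with the following property. If $\ep\leq a/K$ and $|\alpha-1|\leq1/K$, then every normalized state $\Psi$ of finite kinetic energy, with any $N_\up$ and $N_\dn$, satisfies}
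\begin{equation}\label{main}
\langle H\rangle+\frac{K}{\ep^2}\langle P_{K\ep}\rangle\geq-\frac{E_{\rm b}}2(N_\up+N_\dn)+\frac{E_{\rm b}}K\Big(|N_\up-N_\dn|+N_\up\min(na^3,1)\Big).
\end{equation}
{\em Here $n=N_\up/\Omega$ if the state is confined to a cube of volume $\Omega$ and $N_\up\geq K$, and $n=0$ otherwise.}

Suppose in particular that the $U_\sigma$ are nonnegative, of finite range, and at least $K\ep^{-2}$ for $|r|\leq K\ep$. Applying (\ref{main}) to the operator with $U_\sigma=0$ shows that the same lower bound holds for $\langle H\rangle$ alone. Widely separated molecules give a matching upper bound in free space, so that
\begin{equation}\label{exact}
\inf{\rm spec}\,H=-NE_{\rm b}\qquad\text{for all }N_\up=N_\dn=N .
\end{equation}
For the confined gas, write the remaining energy per molecule as $2\pi\hbar^2a_{\rm mol}n/m_{\rm mol}$, as in Ref.~\cite{WTD}. Every state with $na^3\leq1$ and $N\geq K$ then has $a_{\rm mol}\geq a/(\pi K)$.

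The height and the range of the term added to $H$ are both of optimal order, by the classical collapse argument \cite{BW}. Take $U_\sigma=0$, suppose that $V\leq-\lambda\ep^{-2}$ on a ball of radius $\lambda\ep$, and add $K_1\ep^{-2}P_{K_2\ep}$. Take two cubes of side $\lambda\ep/2$, displaced by the centre of that ball, and put $N$ atoms of one spin in separated subcubes of each. The energy is at most $\ep^{-2}(C\lambda^{-2}N^{5/3}-\lambda N^2+K_1N^2)$. The last term is absent if $K_2<\lambda N^{-1/3}/C$. Hence, if $K_1$ or $K_2$ is small, there is a cluster with energy below $-N/\ep^2$.

\bigskip

To prove (\ref{main}) we set $a=1$. We introduce a small number $\delta$, to be fixed at the end, and the lengths
\[
\ell=\ep/\delta,\qquad b=\ep/\delta^3 .
\]
We assume $b\leq1$ and $|\alpha-1|\leq\delta$. The constants $C$, and those implied by $\lesssim$, depend only on $\Lambda$.

Let $\omega=1-\Delta$, let $p_t$ be the kernel of $e^{t\Delta}$, and let $g_t=e^{-t}p_t$. We write $f_x=f(\cdot-x)$, and momentum integrals carry the factor $(2\pi)^{-3}$. Single bars denote the norm in Fock space, and double bars include an integration over the free positions. The Pauli principle enters through
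\begin{equation}\label{car}
|c_\sigma^\dagger(f)\Xi|^2+|c_\sigma(f)\Xi|^2=\|f\|^2|\Xi|^2 .
\end{equation}

We need two facts about a single molecule. Put $h_0=2\omega$ and $h_+=h_0+V_+$, where $V=V_+-V_-$ with $V_\pm=\max(\pm V,0)$. Let $\varphi>0$ be the ground state and $\zeta=h_0\varphi=-V\varphi$. By Harnack's inequality, $\varphi$ is comparable to its boundary value $\varphi(\ep)$ throughout the ball $|r|\leq\ep$. Also, $8\pi\ep e^{\ep}\varphi(\ep)=\int\zeta(r)|r|^{-1}\sinh|r|\,dr$. We can therefore normalize $\varphi$ so that
\begin{equation}\label{zeta}
\textstyle\int\zeta=1,\qquad|\zeta|\lesssim\ep^{-3}.
\end{equation}
Then $\varphi$ is of order $1/\ep$ on the ball, and $\int V_-\gtrsim\ep$.

The second fact concerns the operator $B=V_-^{1/2}h_+^{-1}V_-^{1/2}\geq0$, which has the eigenvector $V_-^{1/2}\varphi$ with eigenvalue 1. On the ball, the Feynman--Kac formula gives $1/(C\ep)\leq h_+^{-1}(r,r')\leq1/(8\pi|r-r'|)$. The Markov kernel $h_+^{-1}(r,r')V_-(r')\varphi(r')/\varphi(r)$ is thus at least $1/C$ times its invariant density, which is proportional to $V_-\varphi^2$. By Doeblin's criterion, the eigenvalue 1 is simple and the rest of the spectrum of $B$ lies below $1-1/C$.

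\bigskip

We now subtract from the wave function the part generated by isolated close pairs. This splitting is modelled on the one used for point interactions \cite{DFT,MS}, but we make it for one atom at a time. With $y=X+\alpha r/2$ and $z=X-\beta r/2$, let
\[
\psi(X,r)=c_\dn(z)c_\up(y)\Psi .
\]
Let $\chi_X$ project on the configurations with no atom within distance $b$ of $X$. With all operators acting on $r$, define
\[
\xi=V_-^{1/2}\chi_X\psi,\qquad S=h_0h_+^{-1}V_-^{1/2}\xi=(1-V_+h_+^{-1})V_-^{1/2}\xi .
\]
The source $S$ vanishes for $|r|>\ep$. The orthogonal decomposition $\xi=V_-^{1/2}\varphi(r)\,\Phi_0(X)+\xi^\perp$ gives $S=\zeta\Phi_0+S^\perp$.

Fix a smooth radial probability density $j$, supported in the unit ball, with $\hat j\geq0$. Define $\Phi$ and $S'$ by
\[
\hat\Phi(Q)=\hat j(\ell Q)\hat\Phi_0(Q),\qquad S=\zeta\Phi+S'.
\]
The vector $\Phi(X)$ is the amplitude for a molecule at $X$. Neither $\Phi(X)$ nor $S'(X,r)$ contains an atom within $b/2$ of $X$. Put $\|S\|_*^2=\ep^3\iint|S|^2dX\,dr$, so that $\int\|S(\cdot,r)\|dr\lesssim\|S\|_*$. Our estimates are expressed through
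\begin{align*}
D&=\int s(Q)|\hat\Phi(Q)|^2dQ,\qquad s(Q)=\frac{\sqrt{1+Q^2/4}-1}{8\pi},\\
A&=\frac12\sum_\sigma\int_0^\infty\!dt\int dx\,|c_\sigma(g_{t,x})\Phi(x)|^2,\\
Z&=\ell^{-1}\big(\|\Phi_0-\Phi\|^2+\|S^\perp\|_*^2\big),\qquad M=A+D+Z .
\end{align*}
Here $D$ is the kinetic energy of the molecules, and $A$ is their repulsion from the other atoms. All these quantities are finite; for $A$ this follows from the empty ball around $x$. Note that $\|S'\|_*^2\lesssim\ell Z$.

Let
\[
G=(\alpha\omega_y+\beta\omega_z)^{-1}=(h_0+\alpha\beta Q^2/2)^{-1}=\int_0^\infty g_{\alpha t}\otimes g_{\beta t}\,dt ,
\]
and define
\[
\theta_\up(y)=\int c_\dn^\dagger(z)(GS)(y,z)\,dz,\qquad\theta_\dn(z)=-\int c_\up^\dagger(y)(GS)(y,z)\,dy,\qquad R_\sigma=c_\sigma\Psi-\theta_\sigma .
\]
Expanding ${\cal R}=\alpha\langle R_\up,\omega R_\up\rangle+\beta\langle R_\dn,\omega R_\dn\rangle$ and normal ordering, we find for the kinetic energy
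\begin{equation}\label{kin}
E_{\rm kin}+\alpha N_\up+\beta N_\dn={\cal R}+2\,{\rm Re}\langle S,\psi\rangle-\langle S,GS\rangle+T .
\end{equation}
The exchange term is $T=T_\dn+T_\up$. With $\bar t=t+t'$, and $S$ written as a function of $(y,z)$,
\begin{equation}\label{T}
T_\dn=\alpha\iint dt\,dt'\,e^{-2\bar t}\int(\omega p_{\alpha\bar t})(y-y')\,\big\langle c_\dn(p_{\beta t',z'})S(y,z),\,c_\dn(p_{\beta t,z})S(y',z')\big\rangle .
\end{equation}
The inner integral is over $y,z,y',z'$, and $T_\up$ is obtained by interchanging the species.

The potential energy of unlike atoms is $\langle\chi\psi,V\chi\psi\rangle+\langle(1-\chi)\psi,V(1-\chi)\psi\rangle$. The second term involves only unlike pairs at distance at most $\ep$ with a third atom within $b$ of their centre. There are at most $CP_{2b}$ such pairs. To see this, call an atom crowded if it has an equal-spin neighbour within $2b$. There are at most $2P_{2b}$ crowded atoms, and each pair in question contains one. An atom has at most one uncrowded partner within $\ep$. Pairs of two crowded atoms are counted by tiling space with cubes of side $\ep$ and bounding products of occupation numbers by sums of squares.

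For the first term, put $F=h_0^{-1}S=h_+^{-1}V_-\chi\psi$. Since $\langle S,\psi\rangle=\langle S,\chi\psi\rangle$,
\[
\langle\chi\psi,V\chi\psi\rangle+2\,{\rm Re}\langle S,\psi\rangle-\langle S,h_0^{-1}S\rangle=\langle\xi,(1-B)\xi\rangle+\|V_+^{1/2}(\chi\psi-F)\|^2 .
\]
Thus, for a sufficiently large $C_0$, the quantity ${\cal E}=\langle H\rangle+\alpha N_\up+\beta N_\dn+C_0\ep^{-2}\langle P_{2b}\rangle$ satisfies
\begin{equation}\label{E1}
{\cal E}\geq{\cal R}+{\cal B}+T,\qquad{\cal B}=\langle\xi,(1-B)\xi\rangle+\langle S,(h_0^{-1}-G)S\rangle .
\end{equation}

The two-body part obeys
\begin{equation}\label{two}
{\cal B}\geq(1-C\delta^{1/4})D+Z/C .
\end{equation}
Indeed, the gap of $B$ shows that the first term of ${\cal B}$ is $\gtrsim\|\xi^\perp\|^2\gtrsim\|S^\perp\|_*^2/(\delta\ell)$. At total momentum $Q$, the operator $h_0^{-1}-G$ is positive and increases with $|Q|$. Its kernel is
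\[
\frac1{8\pi}\int_1^\gamma e^{-\lambda|r-r'|}d\lambda,\qquad\gamma=(1+\alpha\beta Q^2/4)^{1/2},
\]
whose value at $r=r'$ lies between $(1-\delta^2)s(Q)$ and $s(Q)$. We may replace $|Q|$ by $\bar Q=\min(|Q|,\delta^{-1/2}/\ell)$. The kernel is then constant on the ball up to a relative error $C\delta^{1/2}$. By (\ref{zeta}) and the Schwarz inequality, the second term of ${\cal B}$ is at least
\[
(1-C\delta^{1/4})\int s(\bar Q)|\hat\Phi_0|^2dQ-C\delta^{-3/4}\ell^{-1}\|S^\perp\|_*^2 .
\]
The negative term is absorbed by the first term of ${\cal B}$. Finally, with $\hat j=\hat j(\ell Q)$,
\[
s(\bar Q)\geq s(Q)\hat j^2+(1-\hat j)^2/(C\ell).
\]
For $\bar Q=|Q|$ this follows from $1-\hat j\lesssim\min(1,\ell^2Q^2)\lesssim\ell s(Q)$. For larger $|Q|$ it follows from $s(Q)\hat j^2\lesssim1/\ell$. This proves (\ref{two}).

\bigskip

We compare $T$ with its zero-range counterpart. Let $\theta^0_\sigma$ and $T^0$ denote the above expressions for $\alpha=\beta=1$ and the source $\Phi(X)$ concentrated at $r=0$. Put
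\[
u_t=2\omega g_t,\qquad\rho_t^\up(x)=c_\dn^\dagger(g_{t,x})\Phi(x),\qquad\rho_t^\dn(x)=-c_\up^\dagger(g_{t,x})\Phi(x).
\]
Then
\begin{equation}\label{sos}
D+T^0=L+A,\qquad L=\frac12\sum_\sigma\int_0^\infty\|\rho_t^\sigma-u_t*\theta^0_\sigma\|^2dt\geq0 .
\end{equation}
This identity reproduces Goto's inequality $D+T^0\geq0$. A positive term analogous to $A$ occurs, and is discarded, in the lattice calculation of Ref.~\cite{Goto}.

To verify it, let $\omega_k=1+k^2$. In the Fourier transform of $\rho^\up_t-u_t*\theta^0_\up$ at momentum $k$, the coefficient of $c^\dagger_{q\dn}\hat\Phi(k+q)$ is $e^{-t\omega_q}-2\omega_ke^{-t\omega_k}/(\omega_k+\omega_q)$. Half the $t$ integral of the product of two such coefficients is
\[
\frac1{2(\omega_q+\omega_{q'})}-\frac{\omega_k}{(\omega_k+\omega_q)(\omega_k+\omega_{q'})} .
\]
On normal ordering, the exchange parts of these two terms contribute $-A$ and $+T^0$ to $L$. They converge absolutely by the estimates below. The contraction $q=q'$, summed over both spins at fixed $Q=k+q$, gives
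\[
\int dk\left[\frac1{4\omega_k}+\frac1{4\omega_q}-\frac1{\omega_k+\omega_q}\right]=s(Q).
\]
In this integral $\omega_k+\omega_q=2\omega_{k-Q/2}+Q^2/2$. The first two terms may be centred at $Q/2$, since the surface terms from the two opposite shifts cancel. This proves (\ref{sos}).

For the comparison we use the notation
\[
d(\rho)^2=\int\min(1,\rho^2Q^2)|\hat\Phi|^2dQ,\qquad\nu(f)=\sum_\sigma\Big(\int|c_\sigma(f_x)\Phi(x)|^2dx\Big)^{1/2},\qquad\tau(t)=\nu(p_t).
\]
The definitions give $\|\Phi(\cdot+h)-\Phi\|\leq2d(|h|)$ and $d(\lambda\rho)\leq(1+\lambda)d(\rho)$, as well as $d(\rho)^2\lesssim\rho D$ for $\rho\leq1$. They also give
\begin{equation}\label{L2}
\int_0^\infty e^{-t}\tau(t/2)^2dt\lesssim A,\qquad\int_0^\infty e^{-t}t^{-3/2}d(\sqrt t)^2dt\lesssim D .
\end{equation}
We have $\|p_t\|=Ct^{-3/4}$. Moving the argument of $\Phi$ to the centre of each Gaussian and using (\ref{car}), we obtain for any signed measure $\mu$
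\begin{equation}\label{nu1}
\nu(\mu*p_t)\lesssim\int|\mu|(dh)\,\big[\tau(t)+t^{-3/4}d(|h|)\big].
\end{equation}
Inserting $f=\int_0^\infty e^{-2t/\rho^2}p_t*(2\rho^{-2}-\Delta)f\,dt$ and using (\ref{L2}), we get for $\rho\leq1$
\begin{equation}\label{nu2}
\nu(f)\lesssim\rho^{-1}M^{1/2}\int(1+|h|/\rho)\,|(2-\rho^2\Delta)f(h)|\,dh .
\end{equation}

We now show that
\begin{equation}\label{exch}
|T-T^0|\lesssim\delta^{1/2}M .
\end{equation}
In (\ref{T}), put $h=X'-X$ and apply the Schwarz inequality in $X$. The Gaussian acting on each source is centred at $\pm h$ from that source, up to a shift of at most $\ep$.

Consider first $\bar t\geq\delta^2b^2$ and the part $\zeta\Phi$ of both sources. Write the shifted Gaussian $p_{\beta t}$ as $\mu*p_{t/2}$. By (\ref{nu1}), the corresponding factor is $\lesssim(1+|h|/\sqrt{\bar t})\,m(t)$, where
\[
m(t)=\tau(t/2)+t^{-3/4}d(\sqrt{\bar t}).
\]
The integral of $|\omega p_{\alpha\bar t}|$ against $(1+|h|/\sqrt{\bar t})^2$ is $\lesssim1+1/\bar t$. Now replace $\alpha,\beta$ by 1 and $r,r'$ by 0, which gives the integrand of $T^0$ because $\int\zeta=1$. In the weighted $L^1$ norms just used, this changes $\mu$ and $\alpha\omega p_{\alpha\bar t}$ by a relative amount
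\[
\lesssim\delta+\min(1,\ep/\sqrt t)\lesssim\delta^{1/2}(\bar t/t)^{1/8}.
\]
The same holds for the factor with $t'$. The total change is therefore $\lesssim\delta^{1/2}I$, where
\[
I=\iint dt\,dt'\,\frac{e^{-\bar t}}{\bar t}\Big(\frac{\bar t^2}{tt'}\Big)^{1/8}m(t)\,m(t')\lesssim A+D .
\]

The last inequality follows from (\ref{L2}). The term with two factors $d$ is a Beta integral at fixed $\bar t$. For the other terms, recall that a kernel $k$ homogeneous of degree $-1$ is bounded on $L^2(0,\infty)$ if $\int|k(1,x)|x^{-1/2}dx<\infty$ \cite{HLP}. The kernel between $\tau(t/2)$ and $\tau(t'/2)$ is $\bar t^{-1}(\bar t^2/tt')^{1/8}$. The kernel between $\tau(t/2)$ and $\bar t^{-3/4}d(\sqrt{\bar t})$ is $t^{-1/8}(\bar t-t)^{-7/8}$, for $t<\bar t$. Both satisfy the condition.

A factor containing $S'$ is $\lesssim t^{-3/4}(\ell Z)^{1/2}$. This has the form of $m(t)$, with $\ell Z$ in place of $d^2$. Since $\int_{\delta^2b^2}^\infty\bar t^{-3/2}\ell Z\,d\bar t=2\delta Z$, the terms with $S'$ are also $\lesssim\delta^{1/2}M$.

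For $\bar t<\delta^2b^2$, the contributions to $T$ and $T^0$ are separately small. If $|h|\leq b/8$, each Gaussian is centred within $b/4$ of its source. As the ball of radius $b/2$ is empty, we may multiply the Gaussian by a smooth cutoff which is 0 within $3b/8$ of the source and 1 beyond $b/2$. Each factor is then $\lesssim b^{-1}M^{1/2}e^{-b^2/(C\bar t)}$, by (\ref{nu2}) with $\rho=b$ for $\Phi$ and by (\ref{car}) for $S'$.

If $|h|>b/8$, the integral of $|\omega p_{\alpha\bar t}|$ against $(1+|h|/b)^2$ is $\lesssim b^{-2}e^{-b^2/(C\bar t)}$. Each factor is $\lesssim(1+|h|/b)[\tau(t/2)+t^{-3/4}(bM)^{1/2}]$, and the bracket has integral $\lesssim bM^{1/2}$ over $t<b^2$. In both cases the contribution is $\lesssim e^{-1/(C\delta^2)}M$. This proves (\ref{exch}).

\bigskip

Equations (\ref{E1}), (\ref{two}), (\ref{sos}) and (\ref{exch}) give
\begin{equation}\label{E2}
{\cal E}\geq{\cal R}+L+A+Z/C-C\delta^{1/4}M .
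\end{equation}
The error term contains $D$, but $D$ has been used up in (\ref{sos}). The central step is to recover it:
\begin{equation}\label{coer}
D\lesssim{\cal R}+L+A+Z .
\end{equation}

We first show that removing an atom near $x$ amounts to removing a molecule at $x$ and putting back its other atom. For a real even function $f$,
\begin{equation}\label{freeze}
\big(f*\theta_\up[\zeta\Phi]\big)(x)-c_\dn^\dagger\big((f*\varphi)_x\big)\Phi(x)=\int dh\;c_\dn^\dagger(J_{h,x})\big[\Phi(x+h)-\Phi(x)\big].
\end{equation}
Here $\theta_\up[\zeta\Phi]$ is the part of $\theta_\up$ due to the source $\zeta\Phi$, and
\[
J_h(z)=\int_0^\infty\!dt'\int dr\,\zeta(r)\,(f*g_{\alpha t'})(h+\alpha r/2)\,g_{\beta t'}(z-h+\beta r/2).
\]
To obtain (\ref{freeze}), insert the heat-kernel formula for $G$ and use $\int J_h\,dh=f*\zeta*\int g_{2t'}dt'=f*\varphi$.

Take $f=u_t$ with $\ell^2\leq t\leq1$, so that $f*\varphi=\zeta*g_t=:w_t$. For the point source with equal masses, the left side of (\ref{freeze}) is $u_t*\theta_\up^0-\rho_t^\up$. Let $J^0_h$ be the corresponding kernel. Using $d(|h|)\leq(1+|h|/\sqrt t)\,d(\sqrt t)$, we have
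\[
\int\|J_h-J_h^0\|\,d(|h|)\,dh\lesssim d(\sqrt t)\int_0^\infty\frac{dt'}{\sqrt{t\bar t}\;t'^{3/4}}\Big[\delta+\Big(\frac{\ep}{\sqrt{t'}}\Big)^{1/4}\Big]\lesssim\delta^{1/4}t^{-3/4}d(\sqrt t).
\]
Similarly, $\|u_t*\theta_\up[S']\|\lesssim t^{-3/4}\|S'\|_*$. Moreover, $\int_0^\infty\|u_t*R_\up\|^2dt=2\langle R_\up,\omega R_\up\rangle$. The same estimates hold for the other spin. Hence the remainders
\begin{align*}
r_t^\up(x)&=c_\up(u_{t,x})\Psi-c_\dn^\dagger(w_{t,x})\Phi(x),\\
r_t^\dn(x)&=c_\dn(u_{t,x})\Psi+c_\up^\dagger(w_{t,x})\Phi(x)
\end{align*}
satisfy $\int_{\ell^2}^1\|r_t^\sigma\|^2dt\lesssim{\cal R}+L+Z+\delta^{1/2}D$.

In this range of $t$, the norms $\|u_t\|$ and $\|w_t\|$ are comparable to $t^{-7/4}$ and $t^{-3/4}$. By (\ref{nu1}), $\nu(w_t)\lesssim\tau(t)+t^{-3/4}(\ep D)^{1/2}$. Therefore the function
\[
e_t(x)=\|w_t\|^{-1}\sum_\sigma\big(|r_t^\sigma(x)|+|c_\sigma(w_{t,x})\Phi(x)|\big)
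\]
obeys
\begin{equation}\label{e}
\int_{\ell^2}^1t^{-3/2}\|e_t\|^2dt\lesssim{\cal R}+L+A+Z+\delta^{1/2}D .
\end{equation}

Next we remove two atoms of equal spin. Apply $c_\up(f)$, with $\|f\|=1$, to $r_t^\up(x)$, and use (\ref{car}) for the mode $w_{t,x}$. This gives
\begin{equation}\label{like}
\Big|\;\|w_t\|^{-1}\big|c_\up(f)c_\up(u_{t,x})\Psi\big|-\big|c_\up(f)\Phi(x)\big|\;\Big|\leq e_t(x).
\end{equation}
Let $o_t=u_t/\|u_t\|$. The choice $f=o_{t,x}$ shows that $|c_\up(o_{t,x})\Phi(x)|\leq e_t(x)$.

Now let $\kappa$ be large and $\ell^2\leq t\leq1/\kappa$. We evaluate the norm of $c_\up(u_{t,y})c_\up(u_{\kappa t,x})\Psi$ from (\ref{like}), once for each order of the two operators. The result is
\begin{align}
|c_\up(o_{t,y})\Phi(x)|&\leq e_{\kappa t}(x)+\lambda\big[\,|c_\up(o_{\kappa t,x})\Phi(y)|+e_t(y)\big]\nonumber\\
&\leq\lambda|\Phi(x)-\Phi(y)|+(1+\lambda)e_{\kappa t}(x)+\lambda e_t(y),\label{small}
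\end{align}
where
\[
\lambda=\frac{\|w_t\|\,\|u_{\kappa t}\|}{\|u_t\|\,\|w_{\kappa t}\|}\leq\frac C\kappa ,
\]
with $C$ independent of $\kappa$. The same holds for the other spin. The factor $\lambda$ is small because an atom of high momentum has a small amplitude in a molecule.

Finally we remove two atoms of opposite spin. Evaluating $c_\dn(u_{t,y})c_\up(u_{t,x})\Psi$ in both orders gives
\begin{align*}
\Gamma\,[\Phi(x)-\Phi(y)]={}&c_\dn^\dagger(w_{t,x})c_\dn(u_{t,y})\Phi(x)-c_\up^\dagger(w_{t,y})c_\up(u_{t,x})\Phi(y)\\
&-c_\dn(u_{t,y})r_t^\up(x)-c_\up(u_{t,x})r_t^\dn(y),
\end{align*}
with $\Gamma=2(\zeta*\omega g_{2t})(x-y)$. We have $\omega g_{2t}(h)=g_{2t}(h)\,[1+3/(4t)-h^2/(16t^2)]$ and $\ep\leq\delta\sqrt t$. Hence $\Gamma\geq\|u_t\|\|w_t\|/C_1$ for $|x-y|\leq\sqrt t$. Fix $\kappa$ so large that $4C_1\lambda\leq1$. By (\ref{small}), the first two terms on the right then absorb at most half of the left side, and
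\[
|\Phi(x)-\Phi(y)|\lesssim e_t(x)+e_t(y)+e_{\kappa t}(x)+e_{\kappa t}(y).
\]

Squaring, integrating over $x$ and averaging over $|x-y|\leq\sqrt t$ gives $d(\sqrt t)^2\lesssim\|e_t\|^2+\|e_{\kappa t}\|^2$. For $|Q|\leq1/\ell$ and small $\delta$,
\[
\int_{\ell^2}^{1/\kappa}t^{-3/2}\min(1,tQ^2)\,dt\gtrsim s(Q).
\]
The part of $D$ with $|Q|>1/\ell$ is $\lesssim Z$, because there $s(Q)\hat j^2\lesssim(1-\hat j)^2/\ell$. So $D$ is bounded by a constant times the right side of (\ref{e}), and (\ref{coer}) follows for small $\delta$. We now fix $\delta$ so small that (\ref{E2}) and (\ref{coer}) give
\begin{equation}\label{E3}
{\cal E}\gtrsim{\cal R}+M .
\end{equation}

\bigskip

It remains to extract the two positive terms of (\ref{main}). The expansion that led to (\ref{kin}), made without the weights $\alpha\omega$ and $\beta\omega$, gives
\[
N_\up=\|R_\up\|^2+2\,{\rm Re}\langle\psi,GS\rangle-\|GS\|^2+\tilde T_\dn ,
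\]
and likewise for $N_\dn$. Here $\tilde T_\dn$ is (\ref{T}) with $\alpha\omega p_{\alpha\bar t}$ replaced by $p_{\alpha\bar t}$. The estimates used for (\ref{exch}) show that $|\tilde T_\sigma|\lesssim M$. The two middle terms cancel in the difference, so
\begin{equation}\label{imb}
|N_\up-N_\dn|\lesssim{\cal R}+M\lesssim{\cal E}.
\end{equation}

For the mean-field term we use a cell argument, in the spirit of those for the Bose gas \cite{LY}. Fix a smooth even $f\geq0$, supported in $|x|<1/2$, with $\|f\|=1$. Let $v=f*\varphi$. Since $\hat v=\hat f\hat\zeta/(2\omega_k)$, the norm $\|v\|$ is of order 1. For this $f$ we have $\int(1+|h|)\|J_h\|dh\lesssim1$. Equations (\ref{freeze}), (\ref{nu2}) and (\ref{E3}) then give
\begin{equation}\label{loc}
c_\up(f_x)\Psi=c_\dn^\dagger(v_x)\Phi(x)+r(x),\qquad\|r\|^2+\nu(f)^2+\nu(v)^2\lesssim{\cal E}.
\end{equation}
The heat-kernel formula gives $\|\theta_\up\|\lesssim\|S\|_*$. Combining this with (\ref{car}) for the mode $v_x$, we get
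\begin{equation}\label{count}
N_\up\lesssim{\cal E}+\|\Phi\|^2\lesssim{\cal E}+\int|c_\up(f_x)\Psi|^2dx .
\end{equation}

Divide a translate of ${\mathbb Z}^3$ into cubic blocks of $k^3$ sites. For any two sites $x,y$ of a block, and any vector-valued function $\Xi$,
\[
|\Xi(x)-\Xi(y)|^2\lesssim\sum_{\rm bonds}|\nabla\Xi|^2 ,
\]
where the sum is over the bonds of the block. The constant is independent of $k$. Indeed, the normalized Neumann eigenfunctions are $\lesssim k^{-3/2}$, and in three dimensions the inverse nonzero eigenvalues have sum $\lesssim k^3$.

The modes $f_y$ at the sites of a block are orthonormal. Order the sites, and let $\Pi_y$ project on the states in which $f_y$ is the first of these modes occupied by an $\up$ atom. Let $\Pi_\emptyset=1-\sum_y\Pi_y$. Applying the last inequality to each function $\Pi_y\Phi$ gives, for every site $x$ of the block,
\[
|(1-\Pi_\emptyset)\Phi(x)|^2=\sum_y|\Pi_y\Phi(x)|^2\lesssim\sum_y|c_\up(f_y)\Phi(y)|^2+\sum_{\rm bonds}|\nabla\Phi|^2=:W .
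\]
The sum $\sum_x|\Pi_\emptyset c_\up(f_x)\Psi|^2$ is the probability that exactly one mode is occupied, so it is at most 1. Since $\Pi_\emptyset$ commutes with $c_\dn^\dagger$, Eq.~(\ref{loc}) yields
\[
\sum_x|c_\up(f_x)\Psi|^2\leq1+C\sum_x|r(x)|^2+Ck^3W .
\]
The left side vanishes for all but $C(1+\Omega/k^3)$ blocks. We sum over these blocks and average over the translates of the lattice. The terms $W$ add up to at most $C[\nu(f)^2+d(1)^2]\lesssim{\cal E}$. With (\ref{count}), we find
\[
N_\up\leq C_2\,(1+\Omega/k^3+k^3{\cal E}).
\]
If $N_\up\geq4C_2$, we take for $k$ the smallest positive integer with $k^3\geq4C_2/n$. This gives ${\cal E}\gtrsim N_\up\min(n,1)$.

Finally, $\alpha N_\up+\beta N_\dn=N_\up+N_\dn+(\alpha-1)(N_\up-N_\dn)$. If $|\alpha-1|$ is small enough, (\ref{imb}) shows that
\[
\langle H\rangle+C_0\ep^{-2}\langle P_{2b}\rangle+N_\up+N_\dn\geq{\cal E}/2\gtrsim|N_\up-N_\dn|+N_\up\min(n,1).
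\]
Since $E_{\rm b}=2$ and $b=\ep/\delta^3$, this is (\ref{main}) for sufficiently large $K$.

\bigskip

Real atoms also have deeply bound molecular levels, and these can be included. Let $-E_{\rm b}$ be an excited $s$ level. Assume the two facts that we proved for the ground state: (\ref{zeta}) holds, and 1 is a simple eigenvalue of $B$ at distance at least $1/C$ from the rest of its spectrum. Let $\Pi$ project on the image under $V_-^{1/2}$ of the eigenvectors of $B$ with eigenvalue above 1. These are finitely many pair states, confined to the well and orthogonal to $\varphi$. Since $\|B\|\lesssim1$,
\[
\langle\xi,(1-B)\xi\rangle+C\ep^{-2}\langle\psi,\Pi\psi\rangle\gtrsim\|\xi^\perp\|^2 .
\]
The proof is otherwise unchanged. Thus (\ref{main}) holds with the number $\sum_{i,j}\Pi_{ij}$ of such compact pairs added to $P_{K\ep}$, and with $K$ depending also on the constants in these two assumptions.

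\bigskip

The bound has limits. We have not computed $K$, so (\ref{main}) gives the order $a$ of the molecular scattering length but does not by itself exclude the measured ratio $a_{\rm mol}/a=0.04$. The masses must be nearly equal, and for $N_\up\neq N_\dn$ we do not obtain the exact energy.

Within these limits, the inequality says what a state of the kind proposed in Ref.~\cite{WTD} must look like. If its energy lies below the right side of (\ref{main}) by $\Delta E$, it contains on average at least $\ep^2\Delta E/K$ close equal-spin pairs or compact molecules. Such states exist for some potentials, as the collapsed clusters show. No rearrangement of weakly bound molecules that avoids these short-distance configurations can produce one, at any density or particle number.

\end{document}
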